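\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\medskip}

\newcommand{\ff}[1]{{\mathbb F}_{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Colored trees and thick families of small Natarajan dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an $n$-partite graph with no cycle of length four between any two parts. For $n=3$, Coulter, Matthews and Timmons showed that every edge can lie in polynomially many triangles. We prove the analogous statement for every $n$. Using quadratic equations indexed by colored trees, we construct such a graph in which every $(n-1)$-clique lies in exactly $q$ cliques of size $n$ and each part has at most $q^{(4n)^{2^{n-1}}}$ vertices. The examples previously known for general $n$ came from geometric group theory, with tower-type bounds on their size. We also show that the largest DS dimension of a family with $k$ labels and Natarajan dimension $d$ is $\Omega(d\log\log\log k)$ and $O(d\log\log k)$. The previous upper bound was $O(d\log k)$. As a further consequence, we obtain hyperbolic Coxeter groups of virtual cohomological dimension $n$ on a triply exponential number of generators.
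\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and let $\cF\subseteq[k]^n$ be a family of functions from $[n]$ to $[k]$. A set $A\subseteq[n]$ is \emph{2-shattered} if the restriction of $\cF$ to $A$ contains a product of two-element sets. The largest size of such a set is the \emph{Natarajan dimension} of $\cF$. Each $f\in\cF$ can be drawn as a clique on the vertices $(1,f(1)),\dots,(n,f(n))$. The union of these cliques is an $n$-partite graph, and $\cF$ has Natarajan dimension at most 1 exactly when no two parts of this graph span a cycle of length four.

Fischer and Matou\v{s}ek \cite{fm} asked how large such a family can be. For $n=2$ the answer has order $k^{3/2}$, and for $n=3$ they proved the upper bound $O(k^{7/4})$. Coulter, Matthews and Timmons \cite{cmt} showed that a third coordinate does raise the exponent. They constructed graphs with $(1-o(1))k^{5/3}$ triangles, and Fang and Xu \cite{fx} later reached the exponent $17/10$.

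Any such gain rests on a local property. Call $\cF$ \emph{$q$-thick} if it is nonempty and, for every $f\in\cF$ and $i\in[n]$, at least $q$ members of $\cF$ agree with $f$ outside $i$. If an $n$-partite graph has more than $q-1$ times as many $n$-cliques as $(n-1)$-cliques, then some of its $n$-cliques form a $q$-thick family. To see this, keep deleting the $n$-cliques through any $(n-1)$-clique that lies in fewer than $q$ of those remaining. An $n$th coordinate can therefore raise the exponent only if there are families whose thickness is a power of $k$. The triangles in \cite{cmt} form a $(q+1)$-thick family with $k=q^6$, and those in \cite{fx} form a $(q^2+1)$-thick family with $k=q^{10}$. Let
\[
\kappa(n,q)
\]
be the least $k$ for which $[k]^n$ contains a $q$-thick family of Natarajan dimension 1.

Thickness has also turned out to be the central notion in the subject from which the Natarajan dimension came. A 2-thick family is called a \emph{pseudo-cube}. The \emph{DS dimension} of $\cF$, due to Daniely and Shalev-Shwartz \cite{ds}, is the largest size of a set $A$ such that the restriction of $\cF$ to $A$ contains a pseudo-cube. This parameter characterizes multiclass PAC learnability \cite{bcdmy}. Indeed, for fixed confidence, the number of examples needed to learn with error $\varepsilon$ in the realizable case has the order of the DS dimension divided by $\varepsilon$, see \cite{pab}. Let $D(k,d)$ be the largest DS dimension of a family with $k$ labels and Natarajan dimension at most $d$.

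\begin{problem}\label{problem}
Determine how fast $\kappa(n,q)$ and $D(k,d)$ grow. In particular, is $\kappa(n,q)$ bounded by a polynomial in $q$ for every fixed $n$?
\end{problem}

The following summarizes what was known about $D(k,d)$.

\begin{proposition}[\cite{bchl}, \cite{bcdmy}]\label{known}
We have $D(k,d)=O(d\log k)$, and $D(k,1)\to\infty$ as $k\to\infty$.
\end{proposition}

The upper bound follows from a theorem of Haussler and Long \cite{hl}, which states that a family $\cF\subseteq[k]^n$ of Natarajan dimension at most $d$ satisfies
\begin{equation}\label{HL}
|\cF|\le\sum_{i=0}^d\binom ni\binom k2^i .
\end{equation}
One compares this with the fact that a pseudo-cube on $n$ coordinates has at least $2^n$ members. Hanneke, Meng, Moran and Shaeiri \cite{hmms} recently gave this argument in the setting of list learning and asked about sharper relations between the two dimensions.

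The second statement lies much deeper. Brukhim, Carmon, Dinur, Moran and Yehudayoff \cite{bcdmy} deduced it from complexes of Januszkiewicz and \'Swi\k{a}tkowski \cite{js}, which were built to answer a question of Gromov on hyperbolic Coxeter groups. That construction and its relatives \cite{abjlms,os} gain one dimension at a time by passing to a finite quotient of an infinite group. As far as we know, the resulting bounds on the size are no better than towers of exponentials whose height grows with $n$. An explicit estimate for the construction of \cite{os} is given in \cite{ckv}.

Our main result answers the last question of Problem \ref{problem} and removes the tower.

\begin{theorem}\label{main thm}
If $n\ge2$ and $q$ is a prime power, then
\[
(q^2-q)^{2^{n-2}}<\kappa(n,q)\le q^{(4n)^{2^{n-1}}}.
\]
\end{theorem}

The substance is the upper bound. Its case $q=2$, together with a separate counting argument, improves both halves of Proposition \ref{known}.

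\begin{theorem}\label{ds thm}
For all $d\ge1$ and $k\ge3$,
\[
D(k,d)\le d\,(4\ln\ln k+10).
\]
Furthermore, as $k\to\infty$, uniformly in $d$,
\[
D(k,d)\ge(1-o(1))\,d\log_2\log_2\log_2k .
\]
\end{theorem}

Thus $O(\varepsilon^{-1}d\log\log k)$ examples suffice to learn any class with $k$ labels and Natarajan dimension $d$, and some classes require $\Omega(\varepsilon^{-1}d\log\log\log k)$ examples.

Our graphs have no induced cycle of length four at all, even among vertices from three or four parts. They therefore give a short algebraic proof of the main theorem of \cite{js}, in a quantitative form.

\begin{corollary}\label{cox}
For every $n\ge2$ there is an orientable flag pseudomanifold of dimension $n-1$ with no induced cycle of length four and with $N\le n\,2^{(4n)^{2^{n-1}}}$ vertices. Consequently, there is a hyperbolic right-angled Coxeter group on $N$ generators with virtual cohomological dimension $n$. Over any field, there is also a quadratic square-free monomial ideal in $N$ variables with linear first syzygies whose quotient ring has regularity $n$.
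\end{corollary}

The search for such examples with few vertices was begun by Constantinescu, Kahle and Varbaro \cite{ckv}. They proved that a complex of this kind needs doubly exponentially many vertices.

We now describe the equations behind the construction. Throughout, a \emph{tree} is a finite tree $T$ with a proper vertex coloring $c$ by colors from $[n]$, and a \emph{subtree} is a nonempty connected subgraph. Call $T$ \emph{admissible} if, for each $t$, every subtree that uses $t$ colors has at most $2^{t-1}$ vertices. Subtrees of admissible trees are admissible. For an edge $uv$ of $T$, let $T_{u|v}$ be the component containing $u$ after this edge is deleted.

Let $\cR_i$ be the set of pairs $(T,u)$, where $T$ is admissible and the root $u$ has color $i$, taken up to isomorphisms that preserve the root and the colors. The one-vertex tree in $\cR_i$ is written $\bullet_i$. Put $\cR=\cR_1\cup\dots\cup\cR_n$. Given a field $K$ and a function $y:\cR\to K$, write $y_i$ for the restriction of $y$ to $\cR_i$. Let $Z$ be the set of all $y$ such that
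\begin{equation}\label{edge}
y(T,u)+y(T,v)=y(T_{u|v},u)\,y(T_{v|u},v)
\end{equation}
for every admissible tree $T$ and every edge $uv$ of $T$. The zero function belongs to $Z$. The algebraic core of the paper is the following statement.

\begin{theorem}\label{tree thm}
Let $K$ be any field and let $n\ge2$.
\begin{enumerate}[(a)]
\item For every $y\in Z$, $i\in[n]$ and $b\in K$, there is exactly one $y'\in Z$ with $y'(\bullet_i)=b$ and $y'_j=y_j$ for all $j\ne i$.
\item For $i\ne j$, the bipartite graph with edge set $\{(y_i,y_j):y\in Z\}$ has no cycle of length four.
\end{enumerate}
\end{theorem}

When $n=2$, the system (\ref{edge}) is the single equation $b_1+b_2=a_1a_2$, which describes incidence between points and nonvertical lines in an affine plane. In general, one may think of $y(T,u)$ as an iterated integral and of (\ref{edge}) as integration by parts. Trees serve as coordinates on free Lie algebras and free groups in the work of Sinha and Walter \cite{sw} and of Monroe and Sinha \cite{ms}. Triangular systems of quadratic equations were used to exclude short cycles by Lazebnik and Ustimenko \cite{lu}. What we add is the admissibility condition. It leaves only finitely many trees, yet it always provides one that separates the two sides of a potential 4-cycle.

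Theorem \ref{tree thm} is proved in Section 2. In Section 3 we define the graphs and obtain Theorem \ref{main thm} and Corollary \ref{cox}. Section 4 contains the proof of Theorem \ref{ds thm}.

\section{Proof of Theorem \ref{tree thm}}

We need a way to move inside $Z$, a way to compare two roots of one tree, and a way to join two trees.

For $i\in[n]$ and $a\in K$, define the \emph{step} $s_i(a):K^{\cR}\to K^{\cR}$ as follows. It sends $y$ to the function $y'$ with $y'_j=y_j$ for $j\ne i$ and
\[
y'(T,u)=y(T,u)+a\prod_{w\sim u}y(T_{w|u},w)\qquad\text{for }(T,u)\in\cR_i ,
\]
where $w$ runs over the neighbors of $u$ in $T$. In particular $y'(\bullet_i)=y(\bullet_i)+a$. No neighbor of $u$ has color $i$, so the step leaves the factors in the product unchanged. It follows that $s_i(-a)$ is the inverse of $s_i(a)$.

\begin{lemma}\label{step}
Every step maps $Z$ to itself.
\end{lemma}
\begin{proof}
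Apply $s_i(a)$ and consider (\ref{edge}). If neither $u$ nor $v$ has color $i$, none of its four entries changes. Otherwise we may assume that $c(u)=i$, so that $c(v)\ne i$. Then $y(T,v)$ and $y(T_{v|u},v)$ are unchanged. Put
\[
p=\prod_{w\sim u,\ w\ne v}y(T_{w|u},w).
\]
The branches at the neighbors $w\ne v$ of $u$ are the same in $T$ as in $T_{u|v}$. Hence $y(T_{u|v},u)$ increases by $ap$, and $y(T,u)$ increases by $ap\,y(T_{v|u},v)$. Both sides of (\ref{edge}) increase by the same amount.
\end{proof}

The next identity extends (\ref{edge}) to roots that need not be adjacent. Its point is that every tree in it is rooted at $u$ or at $v$.

\begin{lemma}\label{path}
Let $y\in Z$ and let $u=w_0,w_1,\dots,w_r=v$ be a path in an admissible tree $T$, with $r\ge1$. For $1\le s\le r$, let $P_s\ni u$ and $Q_s\ni v$ be the components left by deleting the edge $w_{s-1}w_s$. Then
\[
y(T,v)+\sum_{s=1}^r(-1)^s\,y(P_s,u)\,y(Q_s,v)+(-1)^{r+1}y(T,u)=0 .
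\]
\end{lemma}
\begin{proof}
Deleting all edges of the path leaves components $C_0,\dots,C_r$, where $w_s\in C_s$. For $0\le a<b\le r+1$, let $T_{ab}$ be the subtree of $T$ induced by $C_a\cup\dots\cup C_{b-1}$. Define upper triangular matrices $L$ and $R$, indexed by $0,\dots,r+1$ and with ones on the diagonal, by
\[
L_{ab}=y(T_{ab},w_a),\qquad R_{ab}=(-1)^{b-a}\,y(T_{ab},w_{b-1})\qquad(a<b).
\]
Fix $a<b$ and put $\eta_s=y(T_{ab},w_s)$ for $a\le s<b$. If $a<s<b$, then deleting $w_{s-1}w_s$ splits $T_{ab}$ into $T_{as}$ and $T_{sb}$. By (\ref{edge}), $R_{as}L_{sb}=(-1)^{s-a}(\eta_{s-1}+\eta_s)$. Therefore
\[
(RL)_{ab}=\eta_a+\sum_{s=a+1}^{b-1}(-1)^{s-a}(\eta_{s-1}+\eta_s)+(-1)^{b-a}\eta_{b-1}=0,
\]
because the sum telescopes. So $RL=I$, and hence $LR=I$. Since $T_{0s}=P_s$, $T_{s,r+1}=Q_s$ and $T_{0,r+1}=T$, the asserted identity is the equation $(-1)^{r+1}(LR)_{0,r+1}=0$.
\end{proof}

Call a tree \emph{$j$-free} if none of its vertices has color $j$.

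\begin{lemma}\label{minimal}
Let $y,y'\in Z$ satisfy $y_j=y'_j$ and $y_i\ne y'_i$. Among the $(T,u)\in\cR_i$ with $y(T,u)\ne y'(T,u)$, take any one with the fewest vertices. Then $T$ is $j$-free.
\end{lemma}
\begin{proof}
Suppose that $T$ has a vertex $v$ of color $j$. Apply Lemma \ref{path} to the path from $u$ to $v$, once for $y$ and once for $y'$. The entries rooted at $v$ agree because $y_j=y'_j$. The entries at $(P_s,u)$ agree because $P_s$ is smaller than $T$. Hence $y(T,u)=y'(T,u)$, a contradiction.
\end{proof}

\begin{lemma}\label{join}
Let $i\ne j$, $(S,u)\in\cR_i$ and $(T,v)\in\cR_j$. If $S$ is $j$-free and $T$ is $i$-free, then the tree $W$ obtained from disjoint copies of $S$ and $T$ by adding the edge $uv$ is admissible.
\end{lemma}
\begin{proof}
The coloring of $W$ is proper. A subtree that avoids the edge $uv$ lies in $S$ or in $T$, so it satisfies the required bound. Now take a subtree that contains $uv$ and uses $t$ colors. These include $i$ and $j$. Its intersections with $S$ and with $T$ are subtrees that use at most $t-1$ colors each. It therefore has at most $2\cdot2^{t-2}=2^{t-1}$ vertices.
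\end{proof}

\begin{proof}[Proof of Theorem \ref{tree thm}]
For (a), existence follows from Lemma \ref{step} applied to the step $s_i(b-y(\bullet_i))$. Suppose that there were two different solutions, and take a smallest tree in $\cR_i$ on which they differ. By Lemma \ref{minimal} it is $j$-free for every $j\ne i$, so it is $\bullet_i$. But both solutions take the value $b$ there.

For (b), suppose that $\alpha_0\ne\alpha_1$ in $K^{\cR_i}$ and $\beta_0\ne\beta_1$ in $K^{\cR_j}$ form a cycle of length four. For $a,b\in\{0,1\}$, choose $y^{ab}\in Z$ with $y^{ab}_i=\alpha_a$ and $y^{ab}_j=\beta_b$. Let $(S,u)\in\cR_i$ be a smallest tree on which $\alpha_0$ and $\alpha_1$ differ, and let $(T,v)\in\cR_j$ be a smallest tree on which $\beta_0$ and $\beta_1$ differ.

Lemma \ref{minimal}, applied to $y^{00}$ and $y^{10}$, shows that $S$ is $j$-free. Applied to $y^{00}$ and $y^{01}$, it shows that $T$ is $i$-free. The tree $W$ of Lemma \ref{join} is thus admissible, and (\ref{edge}) gives
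\[
\alpha_a(W,u)+\beta_b(W,v)=\alpha_a(S,u)\,\beta_b(T,v)\qquad(a,b\in\{0,1\}).
\]
Adding these four equations with signs $(-1)^{a+b}$, we get
\[
0=\bigl(\alpha_0(S,u)-\alpha_1(S,u)\bigr)\bigl(\beta_0(T,v)-\beta_1(T,v)\bigr).
\]
Both factors are nonzero, which is impossible in a field.
\end{proof}

\section{Proof of Theorem \ref{main thm}}

The set $Z$ itself would suffice for Theorem \ref{main thm}. We pass to a single orbit of the steps because this also gives control of all cliques and all induced 4-cycles.

\bigskip

\textbf{The Construction}: Take $K=\ff q$. Let $X\subseteq Z$ be the set of functions that can be reached from the zero function by a sequence of steps. Let $G_{n,q}$ be the graph with parts
\[
V_i=\{y_i:y\in X\}\subseteq\ff q^{\cR_i}\qquad(i\in[n]),
\]
in which $y_i$ is joined to $y_j$ for all $y\in X$ and $i\ne j$. We regard each $y\in X$ as the clique $\{y_1,\dots,y_n\}$.

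\bigskip

\begin{theorem}\label{graph thm}
The graph $G_{n,q}$ has the following properties.
\begin{enumerate}[(i)]
\item Each part has at most $q^{(4n)^{2^{n-1}}}$ vertices.
\item No two parts span a cycle of length four.
\item Every clique is contained in a member of $X$, and every $(n-1)$-clique lies in exactly $q$ cliques of size $n$.
\item There is no induced cycle of length four.
\end{enumerate}
\end{theorem}
\begin{proof}
An admissible tree has at most $m=2^{n-1}$ vertices. There are at most $4^{s-1}$ uncolored rooted trees on $s$ vertices, and each has at most $n^{s-1}$ colorings in which the root has color $i$. So $|\cR_i|\le\sum_{s=1}^m(4n)^{s-1}\le(4n)^m$, which gives (i). Property (ii) follows from Theorem \ref{tree thm}(b).

For the rest we retract the graph onto the neighborhood of a vertex. The use of retractions in this subject goes back to \cite{js}. Fix $\delta\in V_j$. By Lemma \ref{minimal}, two neighbors of $\delta$ in the same part are equal as soon as they agree on all $j$-free trees.

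We claim that for each $y\in X$ there is a $y^*\in X$ that has $y^*_j=\delta$ and agrees with $y$ on all $j$-free trees. Choose $z\in X$ with $z_j=\delta$. Since steps are invertible, some sequence of steps takes $z$ to $y$. Remove all steps $s_j(a)$ from this sequence, and let $y^*$ be the result of applying the remaining ones to $z$. Then $y^*_j=\delta$. The removed steps do not affect values on $j$-free trees. The effect of any other step on these values depends only on values on $j$-free trees. This proves the claim.

It follows that for each $\beta\in V_i$ with $i\ne j$, there is a unique neighbor $\beta^\delta\in V_i$ of $\delta$ that agrees with $\beta$ on $j$-free trees. Moreover $y^*_i=(y_i)^\delta$ for all $y\in X$ and $i\ne j$. Hence the map $\beta\mapsto\beta^\delta$, defined outside $V_j$, preserves adjacency and fixes every neighbor of $\delta$.

We prove the first statement of (iii) by induction on the size of the clique, the empty clique being trivial. Let $\delta$ be a vertex of a clique $C$, and choose $y\in X$ containing $C\setminus\{\delta\}$. Then $y^*$ contains $C$. In particular, the $n$-cliques are exactly the members of $X$. The $q$ steps $s_i(a)$ applied to $y\in X$ give $q$ members of $X$ that agree with $y$ outside $V_i$, and by Theorem \ref{tree thm}(a) there are no others. This proves (iii).

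For (iv), we first show the following.
\begin{center}
$(*)$\quad If $\alpha\ne\gamma$ lie in the same part, their common neighbors form a clique.
\end{center}
Let $\beta\ne\delta$ be two common neighbors. By (ii) they lie in different parts. The vertex $\beta^\delta$ is adjacent to $\alpha^\delta=\alpha$ and to $\gamma^\delta=\gamma$, and it lies in the same part as $\beta$. By (ii) again, $\beta^\delta=\beta$. So $\beta$ is adjacent to $\delta$, proving $(*)$.

Now suppose that $\alpha,\beta,\gamma,\delta$, in this order, form an induced cycle. If $\beta$ and $\delta$ lie in the same part, then $\alpha$ and $\gamma$ are adjacent by $(*)$. Otherwise $\beta^\delta$ is defined, and it differs from $\beta$ because $\beta$ is not adjacent to $\delta$. Both $\alpha$ and $\gamma$ are common neighbors of $\beta$ and $\beta^\delta$, so again they are adjacent by $(*)$. In either case the cycle has a chord, a contradiction.
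\end{proof}

For the counting arguments we use the following term. A \emph{fiber} of $\cF$ at the coordinate $i$ is obtained by keeping the members that take a given value at $i$, assuming there is one, and then dropping that coordinate. A fiber of a $q$-thick family is $q$-thick, and passing to a fiber cannot increase the Natarajan dimension.

\medskip

\begin{proof}[Proof of Theorem \ref{main thm}]
By Theorem \ref{graph thm}, $X\subseteq V_1\times\dots\times V_n$ is a $q$-thick family of Natarajan dimension 1. This gives the upper bound.

For the lower bound, let $\cF\subseteq[k]^n$ be any such family. We show by induction that $(q-1)|\cF|\ge(q^2-q)^{2^{n-1}}$. This is clear for $n=1$. Let $n\ge2$, suppose that the last coordinate takes $h\le k$ values, and let $\cF'$ be a smallest fiber there.

There are at least $(q-1)|\cF|$ ordered pairs of members that differ exactly at $n$. Such a pair is determined by its two values at $n$. Indeed, two different pairs with the same values would differ at some $j<n$, and then $\{j,n\}$ would be 2-shattered. Thus
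\[
h(h-1)\ge(q-1)|\cF|\ge(q-1)h|\cF'| .
\]
We obtain $k\ge h>(q-1)|\cF'|\ge(q^2-q)^{2^{n-2}}$, which is the asserted bound. Also $(q-1)|\cF|\ge(q-1)h|\cF'|\ge\bigl((q-1)|\cF'|\bigr)^2$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cox}]
Let $\Delta$ be the clique complex of $G_{n,2}$. By Theorem \ref{graph thm}, it has the stated size and no induced 4-cycle. It is pure of dimension $n-1$, and each face of dimension $n-2$ lies in exactly two facets. Any two facets are joined by a sequence of steps, so $\Delta$ is a pseudomanifold. Each nontrivial step reverses the sign
\[
\epsilon(y)=(-1)^{y(\bullet_1)+\dots+y(\bullet_n)}.
\]
Hence $\sum_{y\in X}\epsilon(y)[y_1,\dots,y_n]$ is a cycle. So $\Delta$ is orientable, and $\widetilde H^{n-1}(\Delta)\ne0$ over $\mathbb Z$ and over every field.

We now use four standard facts about a flag complex $\Delta$, all recalled in \cite[Section 2]{ckv}. The right-angled Coxeter group with nerve $\Delta$ is hyperbolic if and only if $\Delta$ has no induced 4-cycle. The same condition is equivalent to the Stanley--Reisner ideal of $\Delta$ having linear first syzygies. The virtual cohomological dimension of the group is the largest $r$ such that $\widetilde H^{r-1}(\Delta\setminus\sigma;\mathbb Z)\ne0$ for some face $\sigma$, possibly empty. The regularity of the Stanley--Reisner ring is the largest $r$ such that some induced subcomplex has $\widetilde H^{r-1}\ne0$ over the ground field. Since $\dim\Delta=n-1$, both numbers equal $n$.
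\end{proof}

\section{Proof of Theorem \ref{ds thm}}

Restrictions and subfamilies do not increase the Natarajan dimension. So $D(k,d)$ is the largest $n$ for which $[k]^n$ contains a pseudo-cube of Natarajan dimension at most $d$. To improve on Proposition \ref{known}, we apply (\ref{HL}) to a whole chain of fibers.

\medskip

\begin{proof}[Proof of Theorem \ref{ds thm}]
Let $\cF\subseteq[k]^n$ be a pseudo-cube of Natarajan dimension at most $d$. We may assume that $n\ge10d$. A pseudo-cube has at least two fibers at each coordinate, so $|\cF|\ge2^n$ by induction. Let $h\le k$ be the largest number of values taken by a single coordinate. After relabeling each coordinate separately, (\ref{HL}) gives $|\cF|\le(en/d)^dh^{2d}$. Since $1+\ln x\le\frac12x\ln2$ for $x\ge10$, we have
\[
d\ln(en/d)\le\tfrac12\,n\ln2\le\tfrac12\ln|\cF| .
\]
Therefore
\begin{equation}\label{values}
\ln|\cF|\le4d\ln h\le 4d\ln k .
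\end{equation}
Take a smallest fiber $\cF'$ at a coordinate with $h$ values. By (\ref{values}),
\[
\ln|\cF'|\le\ln|\cF|-\ln h\le\Bigl(1-\frac1{4d}\Bigr)\ln|\cF| .
\]
The family $\cF'$ is again a pseudo-cube of Natarajan dimension at most $d$, so we may repeat this until $10d$ coordinates remain. The last family has at least $2^{10d}$ members. Hence
\[
10d\ln2\le e^{-(n-10d)/(4d)}\ln|\cF|\le e^{-(n-10d)/(4d)}\cdot4d\ln k .
\]
As $10\ln2>4$, this yields $n\le10d+4d\ln\ln k$.

For the lower bound, let $k$ be large and let $n$ be the largest integer with $2^{(4n)^{2^{n-1}}}\le k$. By maximality,
\[
\log_2\log_2\log_2k<n+\log_2\log_2(4n+4),
\]
so $n\ge(1-o(1))\log_2\log_2\log_2k$. Theorem \ref{main thm} provides a pseudo-cube $\cF\subseteq[k]^n$ of Natarajan dimension 1. The product $\cF^d\subseteq[k]^{dn}$ is a pseudo-cube, and a set that it 2-shatters meets each of the $d$ blocks in at most one coordinate. Thus $D(k,d)\ge dn$.
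\end{proof}

We close with what remains open. We have not determined the order of $D(k,d)$, since one logarithm separates the two bounds of Theorem \ref{ds thm}. The upper bound would be sharp if $\kappa(n,2)\le2^{C^n}$ for some constant $C$. In our construction each tree has only exponentially many vertices, and the extra exponential comes from the number of trees.

The construction also gives nothing new for the triangle problem itself. For $n=3$ it uses ten coordinates in each part, whereas \cite{cmt} and \cite{fx} reach thickness $q$ with about $q^6$ and $q^5$ vertices per part. Those savings come from field extensions, which our equations do not use. It would be interesting to know whether extensions can compress the system (\ref{edge}) for general $n$, and how close one can get in this way to the lower bound of Theorem \ref{main thm}.

\begin{thebibliography}{99}

\bibitem{abjlms}
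G. Arzhantseva, M. R. Bridson, T. Januszkiewicz, I. J. Leary, A. Minasyan, J. \'Swi\k{a}tkowski, Infinite groups with fixed point properties, \emph{Geom. Topol.} 13 (2009), 1229--1263.

\bibitem{bchl}
S. Ben-David, N. Cesa-Bianchi, D. Haussler, P. M. Long, Characterizations of learnability for classes of $\{0,\dots,n\}$-valued functions, \emph{J. Comput. System Sci.} 50 (1995), 74--86.

\bibitem{bcdmy}
N. Brukhim, D. Carmon, I. Dinur, S. Moran, A. Yehudayoff, A characterization of multiclass learnability, \emph{Proc. FOCS 2022}; arXiv:2203.01550.

\bibitem{ckv}
A. Constantinescu, T. Kahle, M. Varbaro, Linear syzygies, hyperbolic Coxeter groups and regularity, \emph{Compos. Math.} 155 (2019); arXiv:1705.01802.

\bibitem{cmt}
R. S. Coulter, R. W. Matthews, C. Timmons, Planar polynomials and an extremal problem of Fischer and Matou\v{s}ek, \emph{J. Combin. Theory Ser. B} 128 (2018); arXiv:1702.01357.

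\bibitem{ds}
A. Daniely, S. Shalev-Shwartz, Optimal learners for multiclass problems, \emph{Proc. COLT 2014}.

\bibitem{fx}
C. Fang, R. Xu, On the maximum number of triangles in tripartite graphs with no 4-cycles between any two parts, arXiv:2609.06594.

\bibitem{fm}
P. Fischer, J. Matou\v{s}ek, A lower bound for families of Natarajan dimension $d$, \emph{J. Combin. Theory Ser. A} 95 (2001), 189--195.

\bibitem{hmms}
S. Hanneke, Q. Meng, S. Moran, A. Shaeiri, An optimal Sauer lemma over $k$-ary alphabets, arXiv:2604.12952.

\bibitem{hl}
D. Haussler, P. M. Long, A generalization of Sauer's lemma, \emph{J. Combin. Theory Ser. A} 71 (1995), 219--240.

\bibitem{js}
T. Januszkiewicz, J. \'Swi\k{a}tkowski, Hyperbolic Coxeter groups of large dimension, \emph{Comment. Math. Helv.} 78 (2003), 555--583.

\bibitem{lu}
F. Lazebnik, V. A. Ustimenko, Explicit construction of graphs with an arbitrary large girth and of large size, \emph{Discrete Appl. Math.} 60 (1995), 275--284.

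\bibitem{ms}
J. Monroe, D. Sinha, Linking of letters and the lower central series of free groups, \emph{Comm. Algebra} 50 (2022).

\bibitem{os}
D. Osajda, A construction of hyperbolic Coxeter groups, \emph{Comment. Math. Helv.} 88 (2013), 353--367.

\bibitem{pab}
C. Pabbaraju, The optimal sample complexity of multiclass and list learning, arXiv:2604.24749.

\bibitem{sw}
D. Sinha, B. Walter, Lie coalgebras and rational homotopy theory, I: graph coalgebras, \emph{Homology Homotopy Appl.} 13 (2011).

\end{thebibliography}

\end{document}
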